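\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\core}{\textsc{Core Stability}}
\newcommand{\tm}{\textsc{Threshold Matching}}
\newcommand{\pvc}{\textsc{Partitioned Vertex Cover}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Brute Force is Optimal for Core Stability in Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hedonic game consists of $n$ players, each of whom ranks the coalitions that contain her. The \core\ problem asks whether the players can be partitioned so that no group would rather leave and form its own coalition. If the rankings are written out in full, the input has length $L\approx 2^n$, and trying all partitions takes time $L^{O(\log\log L)}$. In 2012 Woeginger asked for the complexity of this problem. We show that, under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a constant factor. The same hypothesis rules out polynomial time even when only coalitions of size at most three are acceptable. For coalitions of size at most two, that is, for stable roommates with ties, we give a $2^{O(n)}$-time algorithm.
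\end{abstract}

\section{Introduction}\label{sec:intro}

People form households, clubs, teams and parties, and often a person cares only about who is in her own group. Hedonic games \cite{DG80,AS16} model such situations. They contain the marriage and roommates problems as the case in which groups are pairs. Their central solution concept, the core, extends the notion of a stable matching to groups of any size.

Formally, a \emph{hedonic game} has a set of $n$ players, and a \emph{coalition} is a nonempty set of players. Each player $p$ has a complete and transitive preference relation $\succeq_p$ on the coalitions containing $p$. For a partition $\Pi$ of the players, $\Pi(p)$ is the part containing $p$. A coalition $S$ \emph{blocks} $\Pi$ if $S\succ_p\Pi(p)$ for every $p\in S$, and $\Pi$ is \emph{core stable} if no coalition blocks it. In \core\ we are given a hedonic game, and \emph{the question is whether it has a core stable partition}.

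A coalition $S$ is \emph{acceptable} if $S\succeq_p\{p\}$ for all $p\in S$. The \emph{width} of a game is the largest size of an acceptable coalition.

\medskip\noindent
{\bf History of the problem and our result.}
The complexity of \core\ depends on how the preferences are given. Ballester \cite{Bal04} proved it NP-complete under the \emph{list encoding}, in which a player lists only the coalitions that she likes at least as much as being alone. For additive preferences it is $\Sigma_2^p$-complete \cite{Woe13b}. The most direct representation is the \emph{trivial encoding}, in which every player ranks all $2^{n-1}$ of her coalitions. Its length $L$ is $2^n$ up to polynomial factors. There are at most $n^n$ partitions, so the problem can be solved in time $2^{O(n\log n)}=L^{O(\log\log L)}$.

Woeginger observed that this bound makes NP-hardness unlikely. As the first open problem of his survey, he asked for the complexity of \core\ under the trivial encoding \cite[Open Problem 3.1]{Woe13}. We are not aware of any progress on it since. A polynomial-time algorithm here is the same thing as a $2^{O(n)}$-time algorithm, and the usual NP-hardness proofs do not exclude one. We answer the question as follows.

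\begin{theorem}\label{thm:main}
Consider \core\ under the trivial encoding, with strict preferences.
\begin{enumerate}
\item[(a)] Unless ETH fails, it cannot be solved in time $2^{o(n\log n)}=L^{o(\log\log L)}$, even for games of width at most $4$.
\item[(b)] Unless ETH fails, it cannot be solved in time $2^{o(n\sqrt{\log n})}=L^{o(\sqrt{\log\log L})}$, even for games of width at most $3$.
\item[(c)] Unless $\mathrm{FPT}=\mathrm{W[1]}$, it cannot be solved in polynomial time.
\end{enumerate}
The bounds in terms of $n$ in (a) and (b) also hold under the list encoding.
\end{theorem}

Thus, under ETH, the time complexity of the problem is $L^{\Theta(\log\log L)}$, and it is neither in P nor NP-hard. With strict preferences the core coincides with the strict core, so the theorem covers that notion too. Our second result shows that three is the smallest width at which single-exponential time is ruled out.

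\begin{theorem}\label{thm:pairs}
For games of width at most $2$, with ties allowed, \core\ can be solved in time $2^{8n}n^{O(1)}$, which is polynomial in $L$. Given edge weights, a core stable matching of maximum weight can be found within the same bound, up to a factor polynomial in the length of the weights.
\end{theorem}

We leave two finer questions open. The first is whether the bound for width $3$ can be raised to $2^{\Omega(n\log n)}$. The second is whether the problem is complete for one of the limited-nondeterminism classes of Papadimitriou and Yannakakis \cite{PY96}, which Woeginger suggested as a starting point.

\medskip\noindent
{\bf Our method.}
We build on the proof by Gupta, Misra, Saurabh and Zehavi \cite{GMSZ21} that deciding the existence of a popular roommates matching is NP-hard, and we take two ideas from it. The first is the ``troublemaker triangle'': three players with cyclic preferences, who destabilize every outcome unless one of them finds a partner outside. (In hedonic games such triangles already appear in the proof of Ballester's theorem; see \cite{Woe13}.) The second is the source problem \pvc, all of whose constraints are local. Our reduction also resembles theirs in running two copies of a structure in opposite directions; here a move that helps one copy hurts the other.

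The new difficulty is that each player must carry about $\log n$ bits of the solution, while a blocking coalition can only ask whether her situation is worse than some threshold. We store the solution in a perfect matching between rows and columns. Troublemaker triangles force the matching to be perfect. Each column is represented by two players who rank the rows in opposite orders. This makes every perfect matching immune to rematching, and it lets the two players together detect the exact row of their column. A Hall-type lemma then shows that a perfect matching with $m$ edges can hold $\Omega(m)$ independent variables with $\Omega(\log m)$ bits each.

\medskip\noindent
{\bf Related results.}
Games of width $2$ are instances of the stable roommates problem. Stability is decidable in polynomial time for strict preferences \cite{Irv85} and is NP-complete with ties \cite{Ron90}. With ties, finding a largest stable matching is NP-hard even in bipartite graphs \cite{MIIMM02}. Theorem~\ref{thm:pairs} applies to both hard problems, for which we know of no earlier $2^{o(n\log n)}$-time algorithm. Karlin, Oveis Gharan and Weber \cite{KOW18} proved that a marriage instance with strict preferences has $2^{O(n)}$ stable matchings; see \cite{KWY26} for a recent improvement. Kavitha \cite{Kav19} used such a bound to solve the popular roommates problem in time $2^{O(n)}$. With ties there can be $n^{\Omega(n)}$ stable matchings, so we enumerate vectors of thresholds instead. Our unbalanced branching is in the spirit of Kleitman and Winston \cite{KW82}.

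Lower bounds of the form $2^{\Omega(n\log n)}$ were developed by Lokshtanov, Marx and Saurabh \cite{LMS18}, who also encode solutions as permutations. They are known for permutation constraints of arity four \cite{KG13} and for graph homomorphism and subgraph isomorphism \cite{CFG+17}. As in these works, we pack logarithmically many vertices into one variable. We also use harmonious colorings \cite{ML91}, which appear in ETH lower bounds in \cite{ALSZ19}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Standard definitions and our notation.}
Graphs are simple, and logarithms are to base $2$ unless stated otherwise. For a vertex $x$ of a graph $F$, $N_F[x]$ is the set consisting of $x$ and its neighbors. The partner of a vertex $v$ in a perfect matching $M$ is $M(v)$. Preferences are \emph{strict} if no player is indifferent between two distinct coalitions. The following observation is immediate from the definitions.

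\begin{observation}\label{obs:acceptable}
A partition is core stable if and only if all its parts are acceptable and no acceptable coalition of size at least two blocks it.
\end{observation}

\paragraph{Known hardness results.}
ETH states that for some $\delta>0$, \textsc{3-SAT} on $v$ variables cannot be solved in time $O(2^{\delta v})$. By the Sparsification Lemma \cite{IPZ01}, it implies that \textsc{3-SAT} with $s$ clauses cannot be solved in time $2^{o(s)}$. We also use the fact that \textsc{Clique} is W[1]-complete \cite{DF95}. Hence, if $k$-cliques in $N$-vertex graphs can be detected in time $f(k)N^{O(1)}$ for a computable $f$, then $\mathrm{FPT}=\mathrm{W[1]}$.

An instance of \pvc\ \cite{GMSZ21} is a graph whose vertex set is partitioned into \emph{parts}, each inducing an edge or a triangle. A solution is a vertex cover that omits exactly one vertex of each part. Equivalently, we must pick one vertex from each part so that no two picked vertices are adjacent. We work with this second form.

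\begin{proposition}\label{prop:pvc}
Unless ETH fails, \pvc\ with $N$ parts cannot be solved in time $2^{o(N)}$, even if at most four edges leave each part.
\end{proposition}

\begin{proof}
Take a formula with $s$ clauses, each with three positions, where a literal may be repeated. Replace the $j$ occurrences of each variable $x$ by new variables $x_1,\dots,x_j$, and add the clauses $\overline{x_i}\vee x_{i+1}\vee x_{i+1}$, with indices modulo $j$. This preserves satisfiability, and every variable now fills four positions.

Apply the textbook reduction used in \cite{GMSZ21}. Each variable gives a part consisting of its two literals, each clause gives a part consisting of its three positions, and each position is joined to its literal. Picking non-adjacent vertices amounts to declaring one literal of each variable false and finding, in each clause, a position whose literal is not false. There are $7s$ parts, and at most four edges leave each.
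\end{proof}

\section{Definition of \tm}\label{sec:tm}

Our reduction passes through an intermediate problem, which captures what a blocking coalition is able to check.

\paragraph{Problem definition.}
The input contains a bipartite graph $H$ with $m$ \emph{rows} on one side and $m$ \emph{columns} on the other. Each column $c$ has a linear order $\le_c$ on its neighbors.

A \emph{test} is a triple $(c,\le,u)$ or $(c,\ge,u)$, where $u$ is a neighbor of the column $c$. In a perfect matching $M$, the first test \emph{holds} if $M(c)\le_c u$, and the second holds if $M(c)\ge_c u$. The \emph{port} of the first test is the symbol $c^{\le}$, and the port of the second is $c^{\ge}$. We write $[c=u]$ for the set of these two tests. Both hold if and only if $M(c)=u$.

The input also contains a family of \emph{alarms}. An alarm $A$ is a set of at least two tests with distinct ports, and $T_A$ denotes its set of ports. We require that $T_A\neq T_{A'}$ for distinct alarms $A$ and $A'$. A perfect matching \emph{triggers} an alarm if all its tests hold, and is \emph{quiet} if it triggers no alarm. \tm\ asks whether $H$ has a quiet perfect matching.

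\paragraph{Remark and hardness.}
The requirement $T_A\ne T_{A'}$ is essential. The set $T_A$ will become a coalition, and a coalition occupies only one position in a player's ranking. The next lemma, proved in Appendix~\ref{app:tm}, shows that the problem is hard for small $m$ in spite of this requirement.

\begin{lemma}\label{lem:tm}
The following can be transformed in polynomial time into equivalent instances of \tm.
\begin{enumerate}
\item[(a)] An instance as in Proposition~\ref{prop:pvc}, with the result having $m=O(N/\log N)$ and alarms of size at most $4$.
\item[(b)] An instance as in Proposition~\ref{prop:pvc}, with the result having $m=O(N/\sqrt{\log N})$ and alarms of size at most $3$.
\item[(c)] An instance of \textsc{Clique} with $N$ vertices and $2\le k\le\frac1{10}\log\log N$, with the result having $m=O(\log N)$.
\end{enumerate}
\end{lemma}

\section{Reducing \tm\ to \core}\label{sec:reduction}

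Let $I$ be an instance of \tm. We construct a game $\Gamma(I)$ with strict preferences from three gadgets. The gadgets give each player a list of coalitions. She ranks the listed coalitions first, then being alone, and then all her other coalitions in an arbitrary strict order.

\subsection{Matching Selector}

For each row $u$ we create a player $u$. For each column $c$ we create two players, namely its ports $c^{\le}$ and $c^{\ge}$. Each edge $uc$ of $H$ gives a \emph{selector} coalition $S_{uc}=\{u,c^{\le},c^{\ge}\}$. Let $u_1<_c\dots<_c u_d$ be the neighbors of $c$. The lists begin as follows.
\begin{itemize}
\item {\bf Player $u$:} all selectors containing $u$, in an arbitrary order.
\item {\bf Player $c^{\le}$:} $S_{u_dc}\succ\dots\succ S_{u_2c}\succ S_{u_1c}$.
\item {\bf Player $c^{\ge}$:} $S_{u_1c}\succ S_{u_2c}\succ\dots\succ S_{u_dc}$.
\end{itemize}

\paragraph{Intuition.}
The two players of a column never agree on a change of row. So the selectors place no restriction on the perfect matching that is chosen. Still, the rank that either player gives to her coalition determines the row completely.

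\subsection{Alarm Checker}

This gadget adds no players. For each alarm $A$ we insert the coalition $T_A$ into the lists of its members.
\begin{itemize}
\item {\bf Player $c^{\le}$:} if $(c,\le,u_i)\in A$, then $T_A$ goes above $S_{u_ic}$ and, if $i<d$, below $S_{u_{i+1}c}$.
\item {\bf Player $c^{\ge}$:} if $(c,\ge,u_i)\in A$, then $T_A$ goes above $S_{u_ic}$ and, if $i>1$, below $S_{u_{i-1}c}$.
\end{itemize}
Coalitions inserted into the same gap are ordered arbitrarily. This is well defined, because each port occurs at most once in an alarm and distinct alarms give distinct coalitions.

\paragraph{Intuition.}
A player who is in a selector wants to move to $T_A$ exactly when her test in $A$ holds. The danger is that alarm coalitions may themselves become parts of the partition, or that rows may stay unmatched. The last gadget excludes both.

\subsection{Troublemaker Triangle}

For each row $u$ we add two players $u'$ and $u''$, and extend the lists as follows.
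\begin{itemize}
\item {\bf Player $u$:} after all her selectors, $\{u,u'\}\succ\{u,u''\}$.
\item {\bf Player $u'$:} $\{u',u''\}\succ\{u,u'\}$.
\item {\bf Player $u''$:} $\{u,u''\}\succ\{u',u''\}$.
\end{itemize}

\paragraph{Intuition.}
Within the triangle each player most wants the next one in the cyclic order $u,u',u''$. The triangle can therefore be stable only if $u$ leaves it for a selector. As there are equally many rows and columns, the selectors then use up all the column players.

\medskip
The game has $n=5m$ players. Every listed coalition is listed by all of its members. Hence the acceptable coalitions of size at least two are exactly the selectors, the coalitions $T_A$, and the pairs inside the triangles.

\section{Correctness}\label{sec:correctness}

We show that $I$ has a quiet perfect matching if and only if $\Gamma(I)$ has a core stable partition. Both directions use the following lemma.

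\begin{lemma}\label{lem:alarm}
Let $M$ be a perfect matching of $H$, and let $\Pi$ be a partition containing $S_{uc}$ for every $uc\in M$. Then $T_A$ blocks $\Pi$ if and only if $M$ triggers $A$.
\end{lemma}

\begin{proof}
Let $c$ be a column with $M(c)=u_j$. If $(c,\le,u_i)\in A$, then $c^{\le}$ prefers $T_A$ to $S_{u_jc}$ exactly when $j\le i$. If $(c,\ge,u_i)\in A$, then $c^{\ge}$ prefers $T_A$ to $S_{u_jc}$ exactly when $j\ge i$. So a member of $T_A$ prefers $T_A$ to her part if and only if her test holds.
\end{proof}

\subsection{Forward Direction}

Suppose that $M$ is a quiet perfect matching.

\paragraph{Construction of $\Pi$.}
The partition $\Pi$ consists of the selectors $S_{uc}$ with $uc\in M$, together with the pairs $\{u',u''\}$ for all rows $u$.

\begin{lemma}\label{lem:forward}
The partition $\Pi$ is core stable.
\end{lemma}

\begin{proof}
All parts are acceptable. By Observation~\ref{obs:acceptable}, it suffices to consider three kinds of coalitions, and only those outside $\Pi$. A selector $S_{vc}$ with $v\neq M(c)$ does not block, since $c^{\le}$ and $c^{\ge}$ compare it with $S_{M(c)c}$ in opposite ways. A coalition $T_A$ does not block, by Lemma~\ref{lem:alarm}. The pairs $\{u,u'\}$ and $\{u,u''\}$ do not block, since $u$ prefers her selector.
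\end{proof}

\subsection{Reverse Direction}

Suppose that $\Pi$ is core stable. All its parts are acceptable by Observation~\ref{obs:acceptable}.

\begin{lemma}\label{lem:triangle}
For every row $u$, the part $\Pi(u)$ is a selector.
\end{lemma}

\begin{proof}
Otherwise each of $u,u',u''$ is alone or paired with another of the three. So one of them, say $p$, is alone. Let $p^-$ be the predecessor of $p$ in the cyclic order $u,u',u''$. The pair $\{p^-,p\}$ is the best coalition of $p^-$ inside the triangle, and it is not her current part. Moreover, $p$ prefers it to being alone. Hence it blocks $\Pi$, a contradiction.
\end{proof}

\paragraph{Construction of $M$.}
Let $M=\{uc: S_{uc}\in\Pi\}$. Since the parts are disjoint, $M$ is a matching. It covers all $m$ rows by Lemma~\ref{lem:triangle}, so it is perfect. No coalition $T_A$ blocks $\Pi$, so $M$ is quiet by Lemma~\ref{lem:alarm}.

\paragraph{Conclusion of the proof of Theorem~\ref{thm:main}.}
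The list encoding of $\Gamma(I)$ can be computed in time $|I|^{O(1)}$, and the trivial encoding in time $2^{O(n)}|I|^{O(1)}$.

For (a), Lemma~\ref{lem:tm}(a) yields a game of width at most $4$ with $n=O(N/\log N)$. Either encoding can be written in time $2^{o(N)}$, and $n\log n=O(N)$. So a $2^{o(n\log n)}$-time algorithm would solve \pvc\ in time $2^{o(N)}$, contrary to Proposition~\ref{prop:pvc}. Part (b) follows in the same way from Lemma~\ref{lem:tm}(b), where the width is at most $3$ and $n\sqrt{\log n}=O(N)$.

For (c), consider an instance of \textsc{Clique} with $k\ge2$. If $k>\frac1{10}\log\log N$, then $N<2^{2^{10k}}$, and exhaustive search takes time bounded by a function of $k$. Otherwise Lemma~\ref{lem:tm}(c) yields a game with $n=O(\log N)$, whose trivial encoding can be written in time $N^{O(1)}$. A polynomial-time algorithm for \core\ would therefore give $\mathrm{FPT}=\mathrm{W[1]}$. \qed

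\section{Games of Width Two}\label{sec:pairs}

We now prove Theorem~\ref{thm:pairs}. Let $G$ be the graph on the $n$ players whose edges are the acceptable pairs. Partitions into acceptable coalitions correspond to matchings $M$ of $G$. We write $\Pi_M(v)$ for the edge of $M$ at $v$, or for $\{v\}$ if $v$ is unmatched. Call $M$ \emph{stable} if $\Pi_M$ is core stable.

\paragraph{Covers.}
Number the edges at each vertex $v$ from worst to best as $e_{v,1}\preceq_v e_{v,2}\preceq_v\cdots$, breaking ties arbitrarily. Let $\pos_v(e)$ be the number of the edge $e$ at $v$. A \emph{demand} is a vector $t$ with $t_v\in\{0,1,\dots,\deg v\}$ for all $v$. It \emph{covers} an edge $e$ if $\pos_v(e)\le t_v$ for some endpoint $v$ of $e$. It is a \emph{cover} if it covers every edge. A matching $M$ \emph{meets} $t$ if $\Pi_M(v)\succeq_v e_{v,t_v}$ whenever $t_v\ge1$.

\begin{observation}\label{obs:cover}
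A matching is stable if and only if it meets some cover.
\end{observation}

\begin{proof}
If $M$ meets a cover, then every edge $e$ has an endpoint $v$ with $\Pi_M(v)\succeq_v e$, so $e$ does not block. Conversely, let $M$ be stable. Let $t_v$ be the largest $i$ with $\Pi_M(v)\succeq_v e_{v,i}$, or $0$ if there is none. Then $M$ meets $t$, and an edge not covered by $t$ would block.
\end{proof}

\begin{lemma}\label{lem:family}
In time $2^{8n}n^{O(1)}$ one can list a family $\mathcal{C}$ of at most $2^{8n}$ covers such that every cover $t^*$ satisfies $t^*\ge t$, coordinatewise, for some $t\in\mathcal{C}$.
\end{lemma}

\begin{proof}
We branch, starting from $t=0$. Call an edge \emph{live} if the current demand $t$ does not cover it, and let $\mu$ be the number of live edges. If $\mu=0$, we output $t$.

Otherwise let $k=\lceil\mu/(2n)\rceil$. Call a live edge \emph{high} if, at each of its two endpoints, at least $k-1$ live edges have a smaller number. At most $n(k-1)<\mu/2$ live edges are not high. So some vertex $u$ has more than $\mu/n$ high edges, and hence at least $k$. Choose $k$ high edges $uv_1,\dots,uv_k$, where $uv_1$ has the smallest number at $u$ among them. We recurse on two demands.
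\begin{enumerate}
\item Raise $t_u$ to $\pos_u(uv_1)$.
\item For every $i$, raise $t_{v_i}$ to $\pos_{v_i}(uv_i)$.
\end{enumerate}
Let $t^*\ge t$ be a cover. If $t^*_u\ge\pos_u(uv_1)$, then $t^*$ dominates the first demand. Otherwise $t^*$ must cover each edge $uv_i$ at $v_i$, so it dominates the second. By induction, every cover dominates an output.

It remains to count the leaves. The first branch covers at least $k$ live edges. The second covers the $k$ edges $uv_i$ and, at each $v_i$, at least $k-1$ further live edges. Each further edge is counted at most twice, so this branch covers at least $k(k+1)/2$ live edges. Define
\[
w(j)=\frac{2\log(j+1)}{j(j+1)}\qquad\text{and}\qquad \Phi(\mu)=\sum_{i=1}^{\mu}w\big(\lceil i/(2n)\rceil\big).
\]
We claim that a node with $\mu$ live edges has at most $2^{\Phi(\mu)}$ leaves below it. This holds for $\mu=0$. Since $w$ is decreasing, every term of $\Phi(\mu)$ is at least $w(k)$. By induction, the number of leaves is therefore at most $2^{\Phi(\mu)}$ times
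\[
2^{-kw(k)}+2^{-k(k+1)w(k)/2}=(k+1)^{-2/(k+1)}+\frac1{k+1}\le\frac{k}{k+1}+\frac1{k+1}=1.
\]
Here we used $(1+1/k)^{k+1}\le4\le(k+1)^2$. This proves the claim. Finally, summation by parts gives
\[
\Phi(\mu)\le 2n\sum_{j\ge1}w(j)=4n\sum_{j\ge1}\frac{\log(1+1/j)}{j}\le4n\Big(1+\log e\sum_{j\ge2}\frac1{j^2}\Big)<8n.
\]
Each node of the recursion takes polynomial time.
\end{proof}

\paragraph{Conclusion of the proof of Theorem~\ref{thm:pairs}.}
A matching that meets $t^*$ also meets every $t\le t^*$. By Observation~\ref{obs:cover} and Lemma~\ref{lem:family}, the stable matchings are thus exactly the matchings that meet some $t\in\mathcal{C}$.

Fix $t\in\mathcal{C}$. For each $v$ with $t_v\ge1$, delete the edges $e$ at $v$ with $e\prec_v e_{v,t_v}$, and mark $v$ if $\{v\}\prec_v e_{v,t_v}$. The matchings that meet $t$ are the matchings of the remaining graph that match all marked vertices. Add a sufficiently large weight to each edge for each of its marked endpoints. One maximum weight matching computation \cite{Edm65} then finds a heaviest such matching, or shows that there is none. We return the best result over all $t\in\mathcal{C}$. \qed

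\appendix
\section{Proof of Lemma~\ref{lem:tm}}\label{app:tm}

Throughout, $q\ge3$ is a prime and $g=q(q-1)/2$, so that $q^2\le3g$. We may assume that $N$ is large, since instances of bounded size can be solved directly.

\paragraph{Storing variables in a matching.}
Different variables may need the same value, but they cannot be matched to the same vertex. The next lemma removes this obstacle. It combines the polynomial designs of \cite{NW94} with Corr\'adi's counting argument \cite{Cor69}. We call the elements of $\F_q^2$ \emph{cells}.

\begin{lemma}\label{lem:board}
Let $X$ be a set of at most $g$ variables, where each $x\in X$ has a nonempty domain $D_x$ of size at most $q$. In time polynomial in $q$ one can construct surjections $\val_x:\F_q^2\to D_x$ with the following property. For every assignment $\alpha\in\prod_{x}D_x$ there is an injection $\iota:X\to\F_q^2$ such that $\val_x(\iota(x))=\alpha(x)$ for all $x\in X$.
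\end{lemma}

\begin{proof}
Give the variables distinct pairs $(\lambda_x,\kappa_x)\in\F_q^2$, and fix surjections $\rho_x:\F_q\to D_x$. Define
\[
\val_x(z,y)=\rho_x(y-\lambda_xz^2-\kappa_xz).
\]
Given $\alpha$, choose $\gamma_x\in\rho_x^{-1}(\alpha(x))$ and let $P_x=\{(z,\lambda_xz^2+\kappa_xz+\gamma_x):z\in\F_q\}$. Then $|P_x|=q$, and $\val_x$ equals $\alpha(x)$ on $P_x$. For $x\neq x'$ the two polynomials are distinct and have degree at most two, so $|P_x\cap P_{x'}|\le2$.

Take any $s$ of the sets $P_x$, where $1\le s\le g$. Let $W$ be their union, and let $d(p)$ be the number of them that contain the cell $p$. Then $\sum_p d(p)=sq$ and $\sum_p d(p)^2\le sq+2s(s-1)$. By the Cauchy--Schwarz inequality,
\[
|W|\ge\frac{sq^2}{q+2(s-1)}\ge s,
\]
because $q+2(s-1)\le q+2g=q^2$. By Hall's theorem the sets $P_x$ have distinct representatives, and these define $\iota$.
\end{proof}

A \emph{board} for $X$ is a complete bipartite graph. One side is a fresh copy of the $q^2$ cells. The other side consists of $X$ and $q^2-|X|$ idle vertices. A perfect matching $M$ of the board \emph{encodes} the assignment $x\mapsto\val_x(M(x))$. By Lemma~\ref{lem:board}, every assignment is encoded by some perfect matching.

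In a \emph{cell board}, the cells are the columns, and their orders are arbitrary. In a \emph{variable board}, the cells are the rows. There, each variable $x$ orders the cells so that every set $\val_x^{-1}(a)$ is an interval, and idle vertices use arbitrary orders.

\paragraph{Distributing variables among boards.}
To keep the port sets of the alarms distinct, we use the following greedy harmonious coloring (compare \cite{ML91}).

\begin{lemma}\label{lem:color}
Let $F$ be a graph with $r$ vertices and maximum degree at most $\Delta$. In polynomial time one can partition $V(F)$ into at most $r/g+\Delta^2(g+1)+1$ classes such that
\begin{enumerate}
\item[(i)] each class has at most $g$ vertices;
\item[(ii)] distinct vertices at distance at most two lie in different classes;
\item[(iii)] at most one edge joins any two classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Color the vertices one at a time, maintaining the three properties on the colored vertices, with distances measured in $F$. When coloring $x$, we forbid three kinds of colors. First, we forbid the at most $r/g$ colors that are already used $g$ times. Second, we forbid the at most $\Delta^2$ colors used within distance two of $x$. Third, for each colored neighbor $y$ of $x$, we forbid the at most $g\Delta$ colors that appear on neighbors of the class of $y$.

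Among $\lfloor r/g\rfloor+\Delta^2(g+1)+1$ colors, one remains, and we give it to $x$. Properties (i) and (ii) are preserved. The colored neighbors of $x$ have distinct colors by (ii), so the new edges join distinct pairs of classes. By the third rule, none of these pairs was joined before.
\end{proof}

\paragraph{Common setup for (a) and (b).}
Choose a prime $q$ with $N^{1/6}\le q\le2N^{1/6}$, which exists by Bertrand's postulate. Let $b$ be a positive integer with $b=O(\log N)$, to be fixed below. Split the parts into $r=\lceil N/b\rceil$ \emph{bundles} of at most $b$ parts each.

A \emph{state} of a set of parts picks one vertex from each of them, with no two picked vertices adjacent. Let $F$ be the graph on the bundles in which two bundles are adjacent if an edge of the input graph joins them. Its maximum degree is at most $\Delta=4b$. States of two bundles \emph{conflict} if they pick adjacent vertices. The input instance has a solution if and only if the bundles can be given states so that no two adjacent bundles conflict.

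Every domain used below is the set of states of some set of parts. If one of these domains is empty, there is no solution, and we output one row and one column with no edge.

Apply Lemma~\ref{lem:color} to $F$, and let $h$ be the number of classes. Since $g=O(N^{1/3})$,
\begin{equation}\label{eq:size}
hq^2\le3gh=O(r+\Delta^2g^2)=O(N/b+N^{2/3}\log^2N)=O(N/b).
\end{equation}

\paragraph{Proof of (a).}
Let $b=\lfloor\log_3q\rfloor=\Theta(\log N)$. Each bundle is a variable whose domain is its set of states, of size at most $3^b\le q$. Let $H$ be the disjoint union of one cell board for each class. By~\eqref{eq:size}, $m=O(N/\log N)$.

Consider an edge $xy$ of $F$. By (ii), $x$ and $y$ lie on different boards. For every cell $c$ of the board of $x$ and every cell $d$ of the board of $y$ such that $\val_x(c)$ and $\val_y(d)$ conflict, add the alarm
\[
[c=x]\cup[d=y].
\]
It has four tests. Its port set determines $c$ and $d$, and hence the two classes. By (iii), these determine $x$ and $y$. So distinct alarms have distinct port sets.

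A perfect matching triggers an alarm if and only if the assignment that it encodes gives conflicting states to two adjacent bundles. Every assignment is encoded by some perfect matching, so the two instances are equivalent.

\paragraph{Proof of (b).}
With three tests we can no longer compare two exact values. Instead, each bundle stores a copy of the states of its neighbors, and we compare copy and original from each side separately.

Let $b$ be the largest integer with $3^{b(4b+1)}\le q$, so $b=\Theta(\sqrt{\log N})$. Each bundle $x$ gives two variables. The \emph{original} $x$ ranges over the states of $x$. The \emph{reader} $\hat x$ ranges over the states of the union of the bundles in $N_F[x]$. That union has at most $b(4b+1)$ parts, so both domains have size at most $q$. For each class, take a variable board for its originals and a cell board for its readers. Let $H$ be the disjoint union of these boards. By~\eqref{eq:size}, $m=2hq^2=O(N/\sqrt{\log N})$.

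Consider a reader $\hat x$, a cell $c$ of its board, and a bundle $y\in N_F[x]$. Let $a$ be the restriction of $\val_{\hat x}(c)$ to $y$. The set $J=\val_y^{-1}(a)$ is a nonempty interval in the order of the column $y$. Let $p^-$ be the row immediately before $J$, and $p^+$ the row immediately after it. Add the alarms
\[
[c=\hat x]\cup\{(y,\le,p^-)\}\qquad\text{and}\qquad[c=\hat x]\cup\{(y,\ge,p^+)\},
\]
omitting an alarm if its row $p^-$ or $p^+$ does not exist. Each alarm has three tests. Its port set determines $c$, $y$ and the direction of the last test. By (ii), the class whose readers lie on the board of $c$ contains at most one bundle $x$ with $y\in N_F[x]$. So distinct alarms have distinct port sets.

One of these two alarms is triggered exactly when $M(\hat x)=c$ and $M(y)\notin J$. Hence a perfect matching is quiet if and only if, in the encoded assignment, every reader $\hat x$ agrees with all the originals in $N_F[x]$. A solution of the input instance gives such an assignment by restriction, and some perfect matching encodes it. Conversely, in such an assignment adjacent originals $x$ and $y$ both agree with $\hat x$, so they do not conflict. The originals then form a solution.

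\paragraph{Proof of (c).}
Let $G$ be the input graph and let $\ell=\log N$. Choose a prime $q$ with $\sqrt\ell\le q\le2\sqrt\ell$, and put $s=\lceil\ell/\log q\rceil\le2\ell/\log\ell+1$. Then $N\le q^s\le qN$. Since $k\le\frac1{10}\log\ell$ and $N$ is large,
\[
ks\le\frac\ell5+\frac{\log\ell}{10}\le g.
\]
Fix a surjection from $\F_q^s$ onto $V(G)$. Create $k$ groups of $s$ variables, each variable with domain $\F_q$, so that the values of a group name a vertex of $G$. Put all $ks$ variables on one cell board.

Consider two groups and an injection $\iota$ from their $2s$ variables to the cells. If the values $\val_x(\iota(x))$ name two equal or non-adjacent vertices, form the set of tests $\bigcup_x[\iota(x)=x]$. There are at most $k^2q^{4s}=N^{O(1)}$ such sets. In a perfect matching, one of these sets has all its tests holding if and only if the $k$ named vertices fail to form a clique of size $k$. Moreover, every choice of $k$ vertices is named by some perfect matching.

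It remains to make the port sets distinct. Choose $\tau=O(\log N)$ such that $2^\tau$ is at least the number of sets formed. Add $\tau$ isolated edges $u_jc_j$ to $H$, each with a new row and a new column. The tests $(c_j,\le,u_j)$ hold in every perfect matching. Extend each of our sets by a different subset of these tests, and take the results as the alarms. A quiet perfect matching now exists if and only if $G$ has a $k$-clique, and $m=q^2+\tau=O(\log N)$. This completes the proof of Lemma~\ref{lem:tm}. \qed

\end{document}
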